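# Infinitary rewriting along linear orders: exact fixed-point stages and optimal compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endrullis, Hansen, Hendriks, Polonsky and Silva proved that a nested least and greatest fixed point captures strongly convergent rewriting of ordinal length. We extend this theorem from ordinals to linear orders, and we determine every stage of the fixed-point iteration. We also prove a Compression Lemma for bi-infinite rewriting and show that it is optimal. This answers two of their questions. Finally, we show that their alternation of fixed points is necessary, and that reachability between finite terms is $\Sigma^1_2$-complete for a fixed finite system.

## 1. Setting and known results

Let $T$ be the set of finite and infinite first-order terms. We write $t(p)$ and $t|_p$ for the symbol and the subterm at position $p$. We write $s=_n t$ if $s$ and $t$ agree at all positions of length $<n$. Limits of terms refer to these equivalences.

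A rule is a pair $\ell\to r$ of terms, and its instances $\ell\sigma\to_\varepsilon r\sigma$ are the *root steps*. A *step* $u\to_p v$ applies a root step at position $p$, and its *depth* is $|p|$. The union of all $\to_p$ is $\to$. We put no restrictions on rules unless stated, so rules can be reversed. The systems used for our lower bounds are ordinary finite term rewriting systems (TRSs).

Composition of relations is written $R;S$. The *lifting* of $R$ is
$$\overline R=\mathrm{Id}\cup\{(f(s_1,\dots,s_k),f(t_1,\dots,t_k)) : s_i\,R\,t_i\text{ for all }i\}.$$
Its $n$-fold iterate is $R^{[n]}$. Note that $R^{[n]}\subseteq{=_n}$ and $\overline{R;S}\subseteq\overline R;\overline S$. We put $R^\sharp=({\to}\cup\overline R)^*$.

The paper [EHHPS] defines infinitary rewriting, bi-infinite rewriting and infinitary equality by
$${\to^\infty}=\mu R.\,\nu S.\,R^\sharp;\overline S,\qquad
{\to^{\rm bi}}=\nu R.\,({\to_\varepsilon}\cup\overline R)^*,\qquad
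{=^\infty}=\nu R.\,({\leftarrow_\varepsilon}\cup{\to_\varepsilon}\cup\overline R)^*.$$
The best previous results that I know of are the following.

* **Correspondence.** The main theorem of [EHHPS, Theorem 5.2] says that $\to^\infty$ is strongly convergent rewriting of ordinal length. Cerda and Saurin [CS] extend it to λ-terms and non-wellfounded proofs, still for ordinals. They annotate the relation with ordinals and show that length $\gamma$ implies annotation $\gamma$. They point out that they have no exact correspondence between annotations and lengths.
* **Compression.** If all left-hand sides are finite and linear, reductions of ordinal length compress to length $\le\omega$ [KKSV]. This fails without left-linearity [DKP]. A generic coinductive version is in [CS].
* **Complexity.** Endrullis [E, Theorem 8] proves that reachability for $\to^\infty$ is $\Sigma^1_1$-hard, and states that it is $\Sigma^1_1$-complete.

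The conclusion of [EHHPS] asks whether bi-infinite rewriting has an equivalent of ordinal-indexed sequences, and whether it has a Compression Lemma. I know of no previous answer to either question.

## 2. New results

All results concern first-order terms.

A *cut* of a linear order $L$ is an initial segment, possibly $\emptyset$ or $L$. For $a\in L$, put $a^-=\{b:b<a\}$ and $a^+=\{b:b\le a\}$. We attach terms to cuts, as Bruyère and Carton [BC] do with the states of an automaton.

**Definition.** A *reduction of type $L$* from $s$ to $t$ consists of a term $t_I$ for each cut $I$ and a step $t_{a^-}\to_{p_a}t_{a^+}$ for each $a\in L$. We require $t_\emptyset=s$, $t_L=t$, and the following for each cut $I$.

* **(L)** If $I$ is nonempty and has no greatest element, then $|p_a|$ tends to infinity and $t_{a^-}$ tends to $t_I$ as $a$ increases through $I$.
* **(R)** If $L\setminus I$ is nonempty and has no least element, then $|p_a|$ tends to infinity and $t_{a^+}$ tends to $t_I$ as $a$ decreases through $L\setminus I$.

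For ordinals, (R) is vacuous and this is the usual definition of strong convergence. As another example, the rule $C(a)\to a$ gives a reduction from $C^\omega$ to $a$ of type $\omega^*$, the reverse of $\omega$.

Write $s\Rightarrow t$ if there is a reduction from $s$ to $t$. Write $s\Rightarrow_{\mathcal K}t$ if there is one whose type lies in the class $\mathcal K$.

Consider the three monotone operators
$$F_\omega(R)=\nu S.\,R^\sharp;\overline S,\qquad
F_{\omega^*}(R)=\nu S.\,\overline S;R^\sharp,\qquad
F_{\omega+\omega^*}(R)=\nu S.\,R^\sharp;\overline S;R^\sharp .$$
For $\theta\in\{\omega,\omega^*,\omega+\omega^*\}$, the *stages* of $\mu F_\theta$ are $F_\theta^\alpha=F_\theta(\bigcup_{\beta<\alpha}F_\theta^\beta)$. Thus ${\to^\infty}=\mu F_\omega=\bigcup_\alpha F^\alpha_\omega$. The stage $F_\omega^\alpha$ is the first-order relation annotated with $\alpha$ in [CS].

Define classes of orders by recursion on $\alpha$:

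* $\mathcal J^\theta_\alpha$ consists of the finite sums, possibly empty, of singletons and members of the classes $\mathcal K^\theta_\beta$ with $\beta<\alpha$.
* $\mathcal K^\theta_\alpha$ consists of the $\theta$-indexed sums of members of $\mathcal J^\theta_\alpha$.

An order is *scattered* if it contains no copy of $\mathbb Q$.

**Theorem 1 (correspondence).** For every set of rules:

(a) ${\to^{\rm bi}}={\Rightarrow}$. Likewise, $s=^\infty t$ if and only if there is a reduction from $s$ to $t$ that may use the rules in both directions.

(b) $F_\theta^\alpha={\Rightarrow_{\mathcal K^\theta_\alpha}}$ for all $\theta$ and $\alpha$. In particular, for countable $\alpha$, the stage $F_\omega^\alpha$ is exactly strongly convergent rewriting of length at most $\omega^{1+\alpha}$.

(c) The relations $\mu F_\omega$, $\mu F_{\omega^*}$ and $\mu F_{\omega+\omega^*}$ are rewriting along well-orders, reversed well-orders and scattered orders, respectively.

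The first case of (c) is the main theorem of [EHHPS].

Call an order *left-discrete* if every non-least element has an immediate predecessor. Call it *discrete* if, in addition, every non-greatest element has an immediate successor. The left-discrete ordinals are exactly those $\le\omega$, so the next theorem is the counterpart of the classical Compression Lemma.

**Theorem 2 (compression).** Suppose $s\to^{\rm bi}t$.

(a) If all left-hand sides are finite and linear, there is a reduction of left-discrete type from $s$ to $t$.

(b) If both sides of all rules are finite and linear, there is one of discrete type. Under this hypothesis the same holds for $=^\infty$, using the rules in both directions.

Every reduction has countable type (Lemma 5). The next theorem shows that no countable order type can be omitted from Theorem 1(a), 2(a) or 2(b).

Say that a TRS *forces* $L$ if there are terms $s_L,t_L$ such that $s_L\Rightarrow t_L$ and every reduction from $s_L$ to $t_L$ has type isomorphic to $L$.

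**Theorem 3 (optimality).**

(a) The one-rule TRS $\mathcal A=\{f(x,y,x,y)\to g(x,y,x,y)\}$ forces every countable linear order.

(b) A fixed orthogonal TRS $\mathcal B$ with four rules forces every countable left-discrete order.

(c) A fixed left- and right-linear TRS $\mathcal C$ with sixteen rules forces every countable discrete order.

For example, a $\mathbb Q$-indexed sum of copies of $\mathbb Z$ is discrete. So even for linear systems there is no general compression to scattered orders.

**Theorem 4 (the least fixed point is necessary).**

(a) For $\mathcal A$, each of the three iterations $F^\alpha_\theta$ is strictly increasing through all countable ordinals.

(b) For $\mathcal A$, the relation $\to^\infty$ is not analytic. It therefore has no alternation-free fixed-point definition, in the sense of Section 7.

(c) There is a finite TRS for which $\to^\infty$ on finite ground terms is $\Sigma^1_2$-complete.

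Part (c) corrects the upper bound stated in [E, Theorem 8]. The argument there does not account for the $\Pi^1_1$ condition that the index order be well-founded. For left-linear systems the $\Sigma^1_1$ bound is valid, by compression.

## 3. Basic properties of reductions

Put $L_{<n}=\{a\in L:|p_a|<n\}$.

**Lemma 5.**

(a) In the definition of a reduction, (L) and (R) together are equivalent to the following two conditions for all $n$.

* **(Fin)** $L_{<n}$ is finite.
* **(Con)** If $I\subseteq J$ are cuts and $J\setminus I$ does not meet $L_{<n}$, then $t_I=_n t_J$.

(b) A family of steps $(u_a\to_{p_a}v_a)_{a\in L}$ is the family of steps of a reduction from $s$ to $t$ if and only if the following holds for all $n$.

* **(Ch)** $L_{<n}$ is a finite set $a_1<\dots<a_k$, and
$$s=_n u_{a_1},\qquad v_{a_i}=_n u_{a_{i+1}}\ \ (1\le i<k),\qquad v_{a_k}=_n t .$$
For $k=0$ this means $s=_n t$.

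*Proof.* (a) Assume (Fin) and (Con), and let $I\neq\emptyset$ have no greatest element. All sufficiently large $a\in I$ lie above $I\cap L_{<n}$. For these, $|p_a|\ge n$ and $t_{a^-}=_n t_I$. This proves (L), and (R) is dual.

Now assume (L) and (R). An infinite $L_{<n}$ would contain a strictly monotone infinite sequence. The cut approached by that sequence would violate (L) or (R). So (Fin) holds.

Let $I,J,n$ be as in (Con). Call a cut $K$ between $I$ and $J$ *good* if $t_{K'}=_n t_I$ for all cuts $K'$ with $I\subseteq K'\subseteq K$. Let $K$ be the union of the good cuts.

All cuts $K'$ with $I\subseteq K'\subsetneq K$ are good. If $K\ne I$, we get $t_K=_n t_I$ from the last step of $K$ when there is one, and from (L) otherwise. So $K$ is good.

Suppose $K\ne J$. There is $b\in J\setminus K$ such that $t_{a^+}=_n t_K$ for all $a\in b^+\setminus K$. Indeed, take the least element of $J\setminus K$ if it exists, and otherwise use (R). These steps $a$ have depth $\ge n$, so $t_{a^-}=_n t_K$ as well. A cut $K'$ with $K\subsetneq K'\subseteq b^+$ is either such an $a^+$ or has no greatest element, in which case (L) applies. In both cases $t_{K'}=_n t_K$. So $b^+$ is good, a contradiction.

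(b) Necessity follows from (a). For sufficiency, let $w_n(I)$ be $v_a$ for the greatest $a\in I\cap L_{<n}$, or $s$ if this set is empty.

Steps of depth $n$ preserve $=_n$. Hence (Ch) for $n+1$ gives $w_{n+1}(I)=_n w_n(I)$. Let $t_I$ be the limit, so that $t_I=_n w_n(I)$ for all $n$. Then (Con) holds. Moreover, (Ch) gives $t_\emptyset=s$, $t_L=t$, $t_{a^-}=u_a$ and $t_{a^+}=v_a$. ∎

By Lemma 5, reductions can be concatenated, restricted to the interval between two cuts, and placed in a context. They can also be reversed, if the rules are reversed.

**Lemma 6 (projection).** A nonempty reduction without root steps has endpoints $f(s_1,\dots,s_k)$ and $f(t_1,\dots,t_k)$ for some $f$. Its steps in the $i$-th argument, in the induced order, form a reduction from $s_i$ to $t_i$.

*Proof.* By (Con) with $n=1$, the root symbol is constant. Suppose that no step of depth $\le n$ in argument $i$ lies between the cuts $I\subseteq J$. Split $J\setminus I$ at its finitely many steps of depth $\le n$. These steps leave argument $i$ unchanged, and (Con) for $n+1$ applies to the pieces between them. Thus $t_I|_i=_n t_J|_i$, which gives (Ch) for the projected steps. ∎

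Splitting a reduction at its finitely many root steps and projecting gives
$${\Rightarrow_{\mathcal K}}\subseteq({\to_\varepsilon}\cup\overline{\Rightarrow_{\mathcal K}})^*\qquad\text{if $\mathcal K$ is closed under suborders.}\tag{1}$$

By induction on $n$, we also have $s\Rightarrow^{[n]}t$ if and only if some reduction from $s$ to $t$ has all its steps at depth $\ge n$. One direction uses projection, and the other rewrites the arguments one after another. In particular, the relations $\Rightarrow^{[n]}$ are reflexive, transitive and decreasing in $n$.

## 4. Proof of Theorem 1

**(a)** By (1) and coinduction, ${\Rightarrow}\subseteq{\to^{\rm bi}}$.

For the converse, call $(u,v)$ a *promise at $p$* if $v$ arises from $u$ by replacing the subterm at $p$, and $u|_p\to^{\rm bi}v|_p$. Unfold the fixed point once and treat the arguments one after another. This refines a promise at $p$ into a finite chain of steps at $p$ and promises at children of $p$.

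Let $s\to^{\rm bi}t$. Let $\Gamma_0$ be the single promise $(s,t)$ at the root, and obtain $\Gamma_{n+1}$ by refining every promise in $\Gamma_n$. Then $\Gamma_n$ is a finite chain from $s$ to $t$, consisting of steps of depth $<n$ and promises of depth $n$.

Let $L$ be the set of all step occurrences so created, ordered as in the chains. Then $L_{<n}$ is the set of steps of $\Gamma_n$. Promises of depth $n$ preserve $=_n$, so (Ch) holds and $s\Rightarrow t$.

For $=^\infty$, apply this result to the rules together with their reverses.

**(b)** Fix $\theta$ and drop it from the notation. By induction, the classes $\mathcal J_\alpha$ and $\mathcal K_\alpha$ are closed under suborders. Assume the claim for all $\beta<\alpha$, and put
$$R=\bigcup_{\beta<\alpha}F^\beta,\qquad P={\Rightarrow_{\mathcal J_\alpha}},\qquad Q={\Rightarrow_{\mathcal K_\alpha}}.$$

We first check that $R^\sharp=P$. A pair in $\overline R$ is realised by rewriting the arguments one after another, which gives a type in $\mathcal J_\alpha$. Hence $R^\sharp\subseteq P$. Conversely, a reduction with type in $\mathcal J_\alpha$ is a finite concatenation of single steps and reductions with types in classes $\mathcal K_\beta$, $\beta<\alpha$. By (1), the endpoints of each piece are related by $R^\sharp$.

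Take $\theta=\omega+\omega^*$. We must show that $Q$ equals $Z=\nu S.\,P;\overline S;P$.

*Proof of $Q\subseteq Z$.* Consider a reduction of type
$$(A_0+A_1+\cdots)+(\cdots+B_1+B_0),\qquad A_i,B_i\in\mathcal J_\alpha.\tag{2}$$
For some $k$, all its root steps lie in $A_0+\dots+A_k$ or in $B_k+\dots+B_0$. These two parts have types in $\mathcal J_\alpha$. The middle part has no root steps, and its projections have types in $\mathcal K_\alpha$. So $Q\subseteq P;\overline Q;P$, and coinduction applies.

*Proof of $Z\subseteq Q$.* From $Z=P;\overline Z;P$ we get $Z^{[n]}\subseteq P^{[n]};Z^{[n+1]};P^{[n]}$. Given $s\,Z\,t$, put $s_0=s$ and $t_0=t$, and choose successively terms with
$$s_n\;P^{[n]}\;s_{n+1}\;Z^{[n+1]}\;t_{n+1}\;P^{[n]}\;t_n .$$
The class $\mathcal J_\alpha$ is closed under finite sums. So the first and last pairs are realised by reductions of types $A_n,B_n\in\mathcal J_\alpha$ whose steps all have depth $\ge n$. Order all these steps as in (2).

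The steps of depth $<n$ lie in the reduction of type $A_0+\dots+A_{n-1}$ from $s$ to $s_n$, or in the reduction of type $B_{n-1}+\dots+B_0$ from $t_n$ to $t$. Since $s_n=_n t_n$, condition (Ch) holds. Thus $s\,Q\,t$.

For $\theta=\omega$, use the same argument without the right factor $P$, with all $B_n$ empty and $t_n=t$. The case $\theta=\omega^*$ is dual.

Finally, let $\alpha$ be countable. The ordinal $\omega^{1+\alpha}$ is additively indecomposable and has cofinality $\omega$. By induction, $\mathcal J^\omega_\alpha$ consists of the ordinals $<\omega^{1+\alpha}$, and $\mathcal K^\omega_\alpha$ of those $\le\omega^{1+\alpha}$.

**(c)** The union of the classes $\mathcal K^\theta_\alpha$ is the least class that contains $0$ and $1$ and is closed under $\theta$-indexed sums. For $\theta=\omega$ and $\theta=\omega^*$, this gives the countable ordinals and their reverses.

Hausdorff's theorem [Ros, Chapter 5] says that the countable scattered orders form the least class containing $0$ and $1$ and closed under $\omega$- and $\omega^*$-indexed sums. This settles $\theta=\omega+\omega^*$. All reductions have countable type by (Fin), so (c) follows from (b). ∎

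## 5. Proof of Theorem 2

The next lemma adapts the matching argument of the classical Compression Lemma [KKSV; EHHPS, Section 9].

**Lemma 7.** Let $u\to_p v$ use a rule $\ell\to r$ with $\ell$ finite and linear. There is a number $h$, depending only on $p$ and $\ell$, such that for all $n$ and $w$,
$$w\Rightarrow^{[n+h]}u\quad\text{implies}\quad w\to_p w'\Rightarrow^{[n]}v\ \text{ for some }w',$$
where the new step uses the same rule.

*Proof.* Let $C$ be the context formed by the symbols of $u$ on the path to $p$, with distinct fresh variables in all side arguments. Put $\hat\ell=C[\ell]$ and $\hat r=C[r]$. Then $u=\hat\ell\sigma$ and $v=\hat r\sigma$ for some $\sigma$, and $\hat\ell$ is finite and linear. Let $h=|p|+\operatorname{height}(\ell)+1$, which exceeds the length of every position of $\hat\ell$.

Since $w=_h u$ and $\hat\ell$ is linear, $w=\hat\ell\tau$ for some $\tau$. Choose $\tau$ to agree with $\sigma$ on variables outside $\hat\ell$. Projection gives $\tau(x)\Rightarrow^{[n]}\sigma(x)$ for every variable $x$.

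We claim that $z\tau\Rightarrow^{[k]}z\sigma$ for all terms $z$ and all $k\le n$. The relation
$$X={\Rightarrow}\cup\{(z\tau,z\sigma):z\in T\}$$
satisfies $X\subseteq({\to_\varepsilon}\cup\overline X)^*$. So Theorem 1(a) gives the case $k=0$. In the induction step, variables are covered by the previous paragraph, and other terms by the definition of lifting.

Now take $w'=\hat r\tau$. ∎

The classical proof continues by induction on the length of the reduction, which is unavailable here. Instead we build the new order from finite approximations, making more and more steps permanent neighbours.

**Chains.** An *$n$-chain* is a finite sequence of links leading from $s$ to $t$. Each link is either a step, with a specified rule and position, or a *gap* $u\Rightarrow^{[n]}v$. Adjacent gaps are always merged. Two steps are *neighbours* if they are consecutive links. We use three operations on $n$-chains.

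*Expanding a gap to depth $m\ge n$.* Realise the gap by a reduction with all steps at depth $\ge n$. Split it at its finitely many steps of depth $<m$. This replaces the gap by
$$\cdot\Rightarrow^{[m]}\cdot\to\cdot\Rightarrow^{[m]}\cdots\to\cdot\Rightarrow^{[m]}\cdot$$

*Left$(a)$, for a step $a$.* If $a$ is not directly preceded by a gap, do nothing. Otherwise, let $B$ be the maximal run of consecutive steps starting at $a$. Let $m$ be $n$ plus the sum of the numbers $h$ of Lemma 7 over the steps of $B$. Expand the gap before $a$ to depth $m$. Then move the last of the resulting gaps across $B$, one step at a time, using Lemma 7.

The moved gap ends as a $\Rightarrow^{[n]}$ gap directly after $B$. By maximality of $B$, that place already held a gap or was the end of the chain. Afterwards, $a$ has a left neighbour or is the first link.

*Right$(a)$.* This is the mirror image of Left$(a)$, using Lemma 7 for the reversed rules. We use it only in case (b).

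Each operation yields an $n$-chain and has the following properties.

1. Existing steps keep their rules, positions and relative order. Their sources and targets change only within their $=_n$-classes.
2. New steps have depth $\ge n$.
3. Neighbours remain neighbours.

**Construction.** By Theorem 1(a), $s\Rightarrow t$. Let $\Gamma_0$ be this single gap. Given the $n$-chain $\Gamma_n$, go through the finitely many steps $a$ that it contains at the start of the stage. Apply Left$(a)$ to each, and in case (b) also Right$(a)$. Then expand all gaps to depth $n+1$. The result is an $(n+1)$-chain $\Gamma_{n+1}$.

Let $L$ be the ordered union of the sets of step occurrences of these chains. Write $u^n_a\to_{p_a}v^n_a$ for the version of $a$ in $\Gamma_n$. By property 1, these terms have limits $u_a$ and $v_a$. Moreover, $u_a=_n u_a^n$ and $v_a=_n v^n_a$ whenever $a$ occurs in $\Gamma_n$.

**The limits are steps.** For large $n$, the symbols on the path to $p_a$ are fixed. So $u_a^n=\hat\ell\sigma_n$ and $v_a^n=\hat r\sigma_n$, with fixed $\hat\ell,\hat r$ as in Lemma 7.

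For each variable $x$ of $\hat\ell$ or $\hat r$, the term $\sigma_n(x)$ occurs at a fixed position of $u^n_a$ or $v^n_a$. It therefore converges to some term $\sigma(x)$. Only finitely many variables occur above any given depth, so $u_a=\hat\ell\sigma$ and $v_a=\hat r\sigma$. Thus $u_a\to_{p_a}v_a$.

**The steps form a reduction.** By property 2, all elements of $L_{<n}$ occur in $\Gamma_n$. Every other link of $\Gamma_n$ preserves $=_n$. Hence (Ch) holds, and we have a reduction of type $L$ from $s$ to $t$.

**The order type.** If $a$ is not least in $L$, some $\Gamma_n$ contains both $a$ and an earlier step. Then $a$ has a left neighbour in $\Gamma_{n+1}$. By property 3, this neighbour is its immediate predecessor in $L$. In case (b), the mirror argument gives immediate successors.

For $=^\infty$, apply case (b) to the rules together with their reverses. ∎

## 6. Proof of Theorem 3

### A search tree for $L$

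We use the standard representation of a countable order by a binary search tree, with a particular choice of pivots. Fix an enumeration of $L$. Define convex sets $M_v\subseteq L$ for $v\in\{1,2\}^*$, starting with $M_\varepsilon=L$. If $M_v\neq\emptyset$, its *pivot* $a_v$ is

* the least element of $M_v$, if $|v|\equiv1\pmod 3$ and that element exists;
* the greatest element of $M_v$, if $|v|\equiv2\pmod 3$ and that element exists;
* the first element of $M_v$ in the enumeration, in all other cases.

Let $M_{v1}$ and $M_{v2}$ be the parts of $M_v$ strictly below and strictly above $a_v$. If $M_v$ is empty, so are these two sets. Put $D=\{v:M_v\ne\emptyset\}$.

Every $b\in L$ is a pivot. Otherwise $b$ would lie in $M_v$ along an infinite branch. The pivots on that branch at depths divisible by 3 would then be infinitely many distinct elements enumerated before $b$.

We may therefore identify $L$ with $D$. Its order is the unique linear order such that
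$$v1w<v<v2w'\tag{3}$$
for all such nodes in $D$.

If $M_u$ has a greatest element, then $u222\notin D$. Indeed, one of $u,u2,u22$ has length $\equiv2\pmod 3$. If that node lies in $D$, its pivot is the greatest element of $M_u$.

If $L$ is left-discrete and $M_{v1}\ne\emptyset$, the immediate predecessor of $a_v$ is the greatest element of $M_{v1}$. With the mirror argument, we obtain for all $v\in D$:
$$L\text{ left-discrete}\ \Longrightarrow\ v1222\notin D,\qquad\quad L\text{ discrete}\ \Longrightarrow\ v2111\notin D.\tag{4}$$

### The systems

Each signature consists of $f$, $g$ and a constant $e$. The indices $i,j$ range over $\{0,1,2,3\}$, and $\lambda_0=\rho_0=e$.

| System | Rules | Patterns |
|---|---|---|
| $\mathcal A$ | $f(x,y,x,y)\to g(x,y,x,y)$ | |
| $\mathcal B$ | $f(\lambda_i,y)\to g(\lambda_i,y,y)$ | $\lambda_{k+1}=g(x_k,\lambda_k,z_k)$ |
| $\mathcal C$ | $f(\lambda_i,\rho_j)\to g(\lambda_i,\rho_j)$ | $\lambda_{k+1}=g(x_k,\lambda_k)$, $\ \rho_{k+1}=f(\rho_k,y_k)$ |

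The system $\mathcal B$ is orthogonal, since the $\lambda_i$ are linear, contain no $f$, and are pairwise non-unifiable. The system $\mathcal C$ is linear on both sides. Assume that $L$ is left-discrete in the case of $\mathcal B$, and discrete in the case of $\mathcal C$.

For $X\subseteq D$ and $v\in\{1,2\}^*$, define terms $[X]_v$ corecursively. If $v\notin D$, put $[X]_v=e$. If $v\in D$, the root symbol is $g$ when $v\in X$ and $f$ otherwise. The first two arguments are $[X]_{v1}$ and $[X]_{v2}$. The remaining arguments are:

* in $\mathcal A$, the terms $[D]_{v1}$ and $[\emptyset]_{v2}$;
* in $\mathcal B$, the term $[\emptyset]_{v2}$ if $v\in X$, and none otherwise;
* in $\mathcal C$, none.

The term $[X]_v$ depends only on the nodes of $X$ that extend $v$. Put $s_L=[\emptyset]_\varepsilon$ and $t_L=[D]_\varepsilon$.

### A reduction of type $L$ exists

Assign the term $[I]_\varepsilon$ to each cut $I$ of $D$, and the position $v$ to each $v\in D$. By (3), the first two arguments of $[v^-]_v$ are $[D]_{v1}$ and $[\emptyset]_{v2}$. So this term is a redex: directly in $\mathcal A$, and by (4) in $\mathcal B$ and $\mathcal C$. Contracting it gives the step $[v^-]_\varepsilon\to_v[v^+]_\varepsilon$.

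Condition (Fin) is clear. If $X$ and $Y$ contain the same nodes of length $<n$, then $[X]_\varepsilon=_n[Y]_\varepsilon$. This gives (Con).

### Every reduction has type $L$

In each system, a step changes one occurrence of $f$ into $g$. It preserves every other existing position and its symbol. In $\mathcal B$ it also creates a third argument.

Consider any reduction from $s_L$ to $t_L$, and a position $q$. Split the reduction at its finitely many steps of depth $\le|q|$ and apply (Con). This shows:

> $(*)$ Once $q$ is present, it remains present. Its symbol changes only by a step at $q$, which turns $f$ into $g$ permanently.

So there is exactly one step at each $v\in D$. There are no other steps. In $\mathcal B$ and $\mathcal C$, this is because $t_L$ has $g$ only at positions in $D$. In $\mathcal A$, it is because $s_L$ and $t_L$ have the same positions and differ only on $D$.

The reduction thus induces a linear order $\prec$ on $D$. A node of $D$ carries $f$ before its step and $g$ afterwards. It suffices to show that $\prec$ satisfies (3).

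*System $\mathcal A$.* The third and fourth arguments at $v$ never change. So at the step at $v$, the first two arguments equal $[D]_{v1}$ and $[\emptyset]_{v2}$. At that moment all nodes $v1w\in D$ carry $g$, and all nodes $v2w'\in D$ carry $f$. This proves (3).

*Left subtrees in $\mathcal B$ and $\mathcal C$.* At the step at $v$, the first argument matches some $\lambda_i$. The nodes $v12^k$ with $k<i$ then carry $g$. The position $v12^i$ carries $e$, so it is not in $D$. Thus $v12^k\prec v$ whenever $v12^k\in D$.

We deduce $v1w\prec v$ for all $v1w\in D$, by induction on $|w|$. The case $w=2^k$ is done. Otherwise write $w=2^k1w'$ and $u=v12^k$. Then $v1w=u1w'\prec u\prec v$.

*Right subtrees in $\mathcal C$.* This is the mirror argument, using the patterns $\rho_j$.

*Right subtrees in $\mathcal B$.* Suppose $v2w\prec v$. The step at $v$ then copies the $g$ at $v2w$ to position $v3w$. By $(*)$, it is still there in $t_L$. This is impossible, since $v3w\notin D$. ∎

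## 7. Proof of Theorem 4

### (a) Strictness of the stages

By Theorems 1(b) and 3(a), it suffices to show that the classes $\mathcal K^\theta_\alpha$ increase strictly for countable $\alpha$. For $\theta=\omega$ and $\theta=\omega^*$, use $\omega^{1+\alpha}$ and its reverse.

Let $\theta=\omega+\omega^*$. A well-ordered $\omega^*$-indexed sum has only finitely many nonempty summands. By induction, the well-orders in $\mathcal J^\theta_\alpha$ are therefore $<\omega^{1+\alpha}$, and those in $\mathcal K^\theta_\alpha$ are $<\omega^{1+\alpha}\cdot2$. So $\omega^{1+\alpha}$ lies in no earlier class. It does lie in $\mathcal K^\omega_\alpha\subseteq\mathcal K^\theta_\alpha$. ∎

### (b) Alternation cannot be removed

Take a countable set of variables, so that $T$ is a Polish space. For linear orders $L$ on $\mathbb N$, use the natural enumeration in Section 6.

Each symbol of $s_L$ and $t_L$ is determined by finitely many statements "$v\in D$", and each such statement is arithmetical in $L$. So the map $L\mapsto(s_L,t_L)$ is Borel. By Theorems 1(c) and 3(a), the preimage of $\to^\infty$ is the set of well-orders on $\mathbb N$. That set is not analytic [Kec, Section 27]. Hence $\to^\infty$ is not analytic.

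Consider finite systems of equations $X_i=E_i(X_1,\dots,X_k)$. The expressions $E_i$ are built from the $X_j$ and constant relations by union, intersection, composition, converse, reflexive-transitive closure and lifting.

A relation is *alternation-free* if it is obtained in finitely many rounds of the following kind. In each round we take the least or the greatest solution of such a system. Its constants may be analytic relations, such as $\mathrm{Id}$, $\to_\varepsilon$ and $\to$, or components of earlier solutions. For example, $\to^{\rm bi}$, $=^\infty$ and rewriting of length $\le\omega$ are alternation-free.

We show that each round preserves analyticity. All the listed operations preserve it. They are also finitary: each pair in $E(\vec X)$ lies in $E(\vec Y)$ for some finite sets $Y_j\subseteq X_j$.

The least solution is therefore the union of the finite iterates from $\emptyset$, and is analytic.

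A pair lies in component $j$ of the greatest solution if and only if it lies in $Y_j$ for some tuple of countable sets with $Y_i\subseteq E_i(\vec Y)$ for all $i$. Sufficiency is coinduction. For necessity, start with the pair and repeatedly add finite sets of witnesses from the greatest solution. After coding countable sets by sequences, this condition is analytic, because analytic sets are closed under projections and under countable unions and intersections.

So every alternation-free relation is analytic, and $\to^\infty$ is not among them. ∎

### (c) $\Sigma^1_2$-completeness

**Upper bound.** For a finite TRS, a countable linear order with a family of steps can be coded by a real. Being a step and satisfying (Ch) are arithmetical conditions. Being a well-order is $\Pi^1_1$. Hence $\to^\infty$ is $\Sigma^1_2$.

**Lower bound.** From now on, all reductions have ordinal length. Fix a $\Sigma^1_2$-complete set $A\subseteq\mathbb N$. By the normal form theorem for the analytical hierarchy [Rog, Chapter 16], there is a primitive recursive predicate $P$ such that
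$$n\in A\iff\exists\xi\in\{0,1\}^{\mathbb N}\ \forall\eta\in\mathbb N^{\mathbb N}\ \exists k\ \ P(n,\xi{\restriction}k,\eta{\restriction}k).\tag{5}$$

Code pairs of finite sequences of equal length by numbers, with $0$ coding the empty pair. Choose the coding so that the following functions are primitive recursive:

* $\mathrm{ext}(c,i,j)$, the code obtained by appending $i$ and $j$ to the two sequences coded by $c$;
* $p(n,c)$, which is $0$ exactly when $P$ holds of $n$ and the pair coded by $c$.

Let $\mathcal G$ consist of the primitive recursive defining equations for $\mathsf p$ and $\mathsf{ext}$ over $0,\mathsf S$, oriented from left to right, together with
$$\begin{aligned}
\mathsf{gen}(n,c)&\to\mathsf{if}(\mathsf p(n,c),n,c),\\
\mathsf{if}(0,n,c)&\to\mathsf{leaf},\\
\mathsf{if}(\mathsf S(z),n,c)&\to\mathsf{node}(\mathsf{row}(n,c,0,0),\mathsf{row}(n,c,\mathsf S(0),0)),\\
\mathsf{row}(n,c,i,j)&\to\mathsf{gen}(n,\mathsf{ext}(c,i,j)):\mathsf{row}(n,c,i,\mathsf S(j)).
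\end{aligned}$$
Here "$:$" is a binary constructor. The system $\mathcal G$ is finite and orthogonal.

Fix $n$, with numeral $\underline n$. Define constructor terms corecursively by
$$W_c=\begin{cases}\mathsf{leaf}&\text{if }p(n,c)=0,\\ \mathsf{node}(W_{c,0,0},W_{c,1,0})&\text{otherwise,}\end{cases}
\qquad W_{c,i,j}=W_{\mathrm{ext}(c,i,j)}:W_{c,i,j+1}.$$
Evaluating level by level gives $\mathsf{gen}(\underline n,0)\to^\infty W_0$. In an orthogonal TRS, each term has at most one normal form under strongly convergent rewriting [KKSV]. So $W_0$ is the only normal form of this term.

Let $\mathcal G'$ be a copy of $\mathcal G$ with the same constructors and all defined symbols primed. Our TRS consists of $\mathcal G$, $\mathcal G'$ and the following rules, for $i\in\{0,1\}$:
$$\begin{aligned}
&\mathsf G\to\mathsf b_i(\mathsf G),\qquad \mathsf G'\to\mathsf b_i(\mathsf G'),\qquad \mathsf{start}(y,y,x,x)\to\mathsf{ev}(y,x),\\
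&\mathsf{ev}(\mathsf{leaf},x)\to\mathsf{ok},\qquad
\mathsf{ev}(\mathsf{node}(y_0,y_1),\mathsf b_i(x))\to\mathsf{eq}(\mathsf{map}(y_i,x),\mathsf K),\\
&\mathsf{map}(y:z,x)\to\mathsf{ev}(y,x):\mathsf{map}(z,x),\qquad
\mathsf K\to\mathsf{ok}:\mathsf K,\qquad \mathsf{eq}(x,x)\to\mathsf{ok}.
\end{aligned}$$
Comparing two differently named generators to force full evaluation is a device also used in [E]. We prove that
$$n\in A\iff\mathsf{start}(\mathsf{gen}(\underline n,0),\mathsf{gen}'(\underline n,0),\mathsf G,\mathsf G')\to^\infty\mathsf{ok}.\tag{6}$$

A common reduct of the first two arguments contains only constructors, so it is $W_0$. The common reducts of $\mathsf G$ and $\mathsf G'$ are the terms $X_0^\xi$, where $\xi\in\{0,1\}^{\mathbb N}$ and $X^\xi_k=\mathsf b_{\xi(k)}(X^\xi_{k+1})$. Considering the first root step, we see that the right side of (6) holds if and only if $\mathsf{ev}(W_0,X_0^\xi)\to^\infty\mathsf{ok}$ for some $\xi$.

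Fix $\xi$. For $u\in\mathbb N^*$, let $c(u)$ code $(\xi{\restriction}|u|,u)$, and put
$$E_u=\mathsf{ev}(W_{c(u)},X^\xi_{|u|}).$$
Call $u$ *closed* if $p(n,c(u))=0$. In that case $E_u\to\mathsf{ok}$.

Suppose $u$ is not closed, and put $N_j=\mathsf{map}(W_{c(u),\xi(|u|),j},X^\xi_{|u|+1})$. The arguments of $E_u$ and $N_j$ are normal forms, so the only steps from these terms are
$$E_u\to\mathsf{eq}(N_0,\mathsf K),\qquad N_j\to E_{uj}:N_{j+1}.\tag{7}$$
We establish two facts for such $u$.

**(i)** *If $E_{uj}\to^\infty\mathsf{ok}$ for all $j$, then $E_u\to^\infty\mathsf{ok}$.*

Starting from $N_0$, produce and evaluate the list entries one after another. The depths tend to infinity, so $N_0$ reduces to $\mathsf{ok}:\mathsf{ok}:\cdots$. So does $\mathsf K$, and then the rule for $\mathsf{eq}$ applies.

**(ii)** *If $E_u$ reduces to $\mathsf{ok}$ with length $\alpha$, then each $E_{uj}$ reduces to $\mathsf{ok}$ with length $<\alpha$.*

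The reduction must have a second root step, say at index $\beta<\alpha$. By projection, $N_0$ reduces with length $\le\beta$ to a reduct of $\mathsf K$. Every reduct of $\mathsf K$ is either $\mathsf K$ or $\mathsf{ok}:z$, where $z$ is again a reduct of $\mathsf K$.

Suppose $N_j$ reduces with length $\le\beta$ to a reduct of $\mathsf K$. This reduction is nonempty. It starts with the step in (7) and has no further root step. Its projections lead from $E_{uj}$ to $\mathsf{ok}$ and from $N_{j+1}$ to a reduct of $\mathsf K$, both with length $\le\beta$. Induction on $j$ proves (ii).

If $E_\varepsilon\to^\infty\mathsf{ok}$, then every $\eta\in\mathbb N^{\mathbb N}$ has a closed prefix. Otherwise (ii) would give an infinite descending sequence of ordinals.

Conversely, suppose $E_\varepsilon$ does not reduce to $\mathsf{ok}$. Whenever $E_u$ does not reduce to $\mathsf{ok}$, the sequence $u$ is not closed, and by (i) some $E_{uj}$ does not reduce to $\mathsf{ok}$. Iterating gives an $\eta$ with no closed prefix.

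Together with (5), this proves (6). ∎
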